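\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Time-like Lyapunov exponents, quasi-normal modes and quasi-bound
states for Hayward Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the eikonal spectrum of a scalar field of mass $\mu$ on the Hayward
black hole, including the extremal and Schwarzschild cases, when $\mu$ may be
as large as a fixed multiple of $J=j+\frac12$. We prove that every unstable
circular geodesic, from the photon sphere up to (but excluding) the innermost
stable circular orbit, carries the quasi-normal modes (QNMs)
$\omega_n=J\Omega_\sigma+\mu\lambda_c/\lambda_p-i(n+\frac12)\lambda_c+O(J^{-1})$.
Here $\Omega_\sigma$ is the angular velocity, and $\lambda_p$ and $\lambda_c$
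are the proper-time and coordinate-time Lyapunov exponents. The null geodesic
correspondence is the end point $\mu=0$. The formula holds uniformly through
the threshold $\re\omega=\mu$, and there are no other QNMs near these
frequencies. Furthermore, we show that each bound unstable orbit carries a
second, longer-lived family of quasi-bound states, and we determine it
uniformly down to the threshold. Its damping rates are of order
$\lambda_c/\ln J$ for bound orbits and at most of order $J^{-3/2}/m$ for the
marginally bound orbit, where $m$ is the black hole mass.
\end{abstract}

\section{Introduction}

An unstable circular orbit around a black hole (BH) is described by two rates,
its angular velocity and its Lyapunov exponent. For a time-like orbit the
second rate depends on the clock, so one distinguishes a proper-time exponent
$\lambda_p$ from a coordinate-time exponent $\lambda_c$~\cite{Cornish}. For the
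null orbit, Cardoso et al.~\cite{Cardoso} identified the two rates with the
real and imaginary parts of the eikonal QNMs of a massless field. For
Schwarzschild BH a rigorous description of these modes is given in~\cite{SBZ}.

The Hayward metric~\cite{Hayward} is a standard model of a regular BH. Mondal,
Pradhan, Rahaman and Karar~\cite{Mondal} computed $\lambda_p$, $\lambda_c$ and
their ratio for its circular geodesics, and obtained the eikonal QNMs from the
null orbit. The time-like exponents do not enter their QNM formula. Later work
on this BH includes expansions in the inverse multipole
number~\cite{Malik,Bolokhov}, numerical spectra up to
extremality~\cite{BaticDutykh}, and a study of massive fields whose damping
decreases as the field mass grows~\cite{Massive}.

The closest earlier results on time-like orbits are those of D\'ecanini,
Folacci and Raffaelli~\cite{Decanini} and of Benone et al.~\cite{Benone}. By
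formal high-frequency expansions they related the Regge poles of a massive
field on Schwarzschild and Reissner--Nordstr\"om BHs to unstable circular
orbits. That analysis concerns scattering frequencies $\omega>\mu$, that is,
orbits of specific energy $E>1$. The remaining unstable orbits have $E\le1$.
For them the top of the potential barrier lies at or below the mass threshold,
which is a different regime~\cite{BaticMassive}. There one also meets
quasi-bound states, which have been studied numerically and by WKB
methods~\cite{Dolan,Grain,KSZ}.

Two local mechanisms used below are known in semiclassical analysis. A barrier
top produces an equally spaced sequence of resonances~\cite{Sjostrand,BCD}. A
barrier top next to a well leads to a quantization rule containing a Gamma
function~\cite{Connor}, and to widths reduced by a logarithm, as proved for
homoclinic trapping by Bony, Fujii\'e, Ramond and Zerzeri~\cite{BFRZ}. Those
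theorems work away from thresholds, on the sheet adjacent to the real axis. The
new points here are the continuation of the QNM formula to all bound unstable
orbits, and the uniform description of both sheets at the threshold, where the
outer turning point escapes to infinity.

The article is arranged as follows. In Sec.~2 we describe the circular
geodesics and prove an inequality for the radial momentum at complex radius.
In Sec.~3 we use it to solve the wave equation with controlled errors.

In Sec.~4 we show that the orbit with specific angular momentum $L=J/\mu$
carries the QNMs
\begin{equation}\label{intro1}
\omega_n=J\,\Omega_\sigma+\mu\,\frac{\lambda_c}{\lambda_p}
-i\Big(n+\frac12\Big)\lambda_c+O(J^{-1}),\qquad J=j+\frac12 ,
\end{equation}
where $n$ is the overtone number and $j$ is the multipole number. We also
justify the expansion to all orders. For $\mu=0$ this gives the formula
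of~\cite{Mondal}, with $j$ replaced by $j+\frac12$.

In Sec.~5 we find all quasi-bound states near
$\omega_\sigma=J\Omega_\sigma+\mu\lambda_c/\lambda_p$. A state with real
frequency $\xi<\mu$ has
\begin{equation}\label{intro2}
\im\omega\simeq-\frac{\ln\big(1+e^{2\pi(\xi-\omega_\sigma)/\lambda_c}\big)}{2T},
\qquad
T=\frac{\ln J}{\lambda_c}
+\frac{2\pi m\,\xi\,(3\mu^2-2\xi^2)}{(\mu^2-\xi^2)^{3/2}}+O(1).
\end{equation}
We summarize the results and their limits in Sec.~6.

\section{Equatorial circular geodesics in Hayward space-time}

The metric is
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\vartheta^2+\sin^2\vartheta\,d\phi^2),\qquad
f=1-\frac{2mr^2}{r^3+g^3},\qquad g^3=2ml^2 .
\end{equation}
We fix $m>0$ and $0\le g^3\le 32m^3/27$, which is the whole BH range. Then
\[
\Delta\equiv r^3-2mr^2+g^3=(r-r_+)(r-r_-)(r+r_0),
\]
with
\begin{equation}\label{roots}
0\le r_-\le\tfrac43m\le r_+\le 2m,\qquad 0\le r_0\le\tfrac23m,\qquad
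r_++r_-=2m+r_0\le\tfrac83m .
\end{equation}

\subsection{Circular orbits}

Put $\nu=1/L$. The radial equation of a time-like geodesic is
\begin{equation}
\dot r^2=E^2-L^2W(r),\qquad W=f\,\Big(\nu^2+\frac1{r^2}\Big),
\end{equation}
and $\nu=0$ gives the potential for null geodesics. Define
\begin{equation}
Q=(r^3+g^3)^2-3mr^5,\qquad H=r^6-6mr^5+11g^3r^3-8g^6 .
\end{equation}
Direct differentiation gives
\begin{equation}
W'=f'\,(\nu^2-\mathcal N),\qquad
\mathcal N=\frac{Q}{mr^4(r^3-2g^3)},\qquad
\mathcal N'=-\frac{(r^3+g^3)H}{mr^5(r^3-2g^3)^2}.
\end{equation}
Here $f'=2mr(r^3-2g^3)/(r^3+g^3)^2$ is positive for $r>r_+$.

The function $Q$ has the sign of $r^{1/2}+g^3r^{-5/2}-\sqrt{3m}$, which has at
most one critical point, a minimum. Also $Q(r_+)=mr_+^4(4m-3r_+)\le0$,
$Q(5m/2)<0$ and $Q(3m)\ge0$. So $Q$ changes sign once outside the horizon, at
the photon sphere $r_c\in(5m/2,3m]$.

Next, $H/r^5\le r-6m+11g^3/r^2$. The right side is convex, and it is negative
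at $5m/2$ and at $5m$. For $r\ge5m$ the function $H/r^5$ increases, and
$H(6m)\ge0$. So $H$ has one zero beyond $r_c$. This is the innermost stable
circular orbit (ISCO), $r_I\in(5m,6m]$.

Let $\nu_I^2=\mathcal N(r_I)$. For each $0\le\nu<\nu_I$ there is thus exactly
one unstable circular orbit $r_\sigma\in[r_c,r_I)$. It is a non-degenerate
maximum of $W$, with $W'>0$ on $(r_+,r_\sigma)$ and $W'<0$ on $(r_\sigma,r_I]$.

We write $z_\sigma=W(r_\sigma)$, so that the orbit has $E_\sigma^2=z_\sigma/\nu^2$.
The derivative of $E_\sigma^2$ with respect to $\nu^2$ is
$-f/(\nu^4r_\sigma^2)<0$, and $E_\sigma\to\infty$ as $\nu\to0$. At $\nu=\nu_I$
the potential increases monotonically to $\nu^2$, so $E_\sigma<1$ there. Hence
there is a unique marginally bound value $\nu_b\in(0,\nu_I)$. The orbit is
unbound for $\nu<\nu_b$ and bound for $\nu>\nu_b$.

\subsection{Lyapunov exponent}

With $\lambda_p^2=(\dot r^2)''/2$ and $\lambda_c=\lambda_p/\dot t$, one has at
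$r=r_\sigma$~\cite{Mondal}
\begin{equation}\label{geo}
\Omega_\sigma=\frac{\sqrt{m(r^3-2g^3)}}{r^3+g^3},\qquad
\lambda_c=\sqrt{\frac{-mH}{(r^3+g^3)^3}},\qquad
\frac{\lambda_c}{\lambda_p}=\frac{d\tau}{dt}=\frac{\sqrt Q}{r^3+g^3}.
\end{equation}
On the null orbit the last ratio is understood to be zero. Dividing the
normalization $E\dot t-L\dot\phi=1$ by $L\dot t$ gives
\begin{equation}\label{euler}
\sqrt{z_\sigma}=\Omega_\sigma+\nu\,\lambda_c/\lambda_p .
\end{equation}

Let $x$ be the tortoise coordinate, $dr/dx=f$, with $x=0$ at $r_\sigma$.
Geodesics with the constants $(E_\sigma,L)$ obey $(dx/dt)^2=1-W/z_\sigma$.
Therefore
\begin{equation}\label{top}
W=z_\sigma(1-\lambda_c^2x^2)+O(x^3).
\end{equation}
The coordinate time such a geodesic takes from a small $x>0$ to the radius
$r_I$ has the form
\begin{equation}\label{X}
\lambda_c^{-1}\ln(X/x)+O(x),
\end{equation}
which defines a positive length $X=X(\nu)$.

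\subsection{Radial momentum at complex radius}

Put $k_0^2=(z_\sigma-W)/f^2$. We shall prove that
\begin{equation}\label{key}
k_0^2\notin(-\infty,0]\qquad\text{whenever}\quad \re r\ge r_\sigma,\quad \im r>0 .
\end{equation}
This inequality is what allows us to pass below the mass threshold.

Consider the polynomial
\[
P=r^2(r^3+g^3)(z_\sigma-W)=z_\sigma r^2(r^3+g^3)-(1+\nu^2r^2)\Delta .
\]
It has degree at most five and a double zero at $r_\sigma$. For $g>0$ we have
$P(0)=-g^3<0$, while $P=2mz_\sigma r^4>0$ at each zero of $\Delta$. So $P$ has
zeros $\rho_1\in(0,r_-)$ and $\rho_2\in(-r_0,0)$, and
\begin{equation}\label{P}
P=c_0(1-wr)(r-r_\sigma)^2(r-\rho_1)(r-\rho_2),\qquad c_0w=\nu^2-z_\sigma .
\end{equation}
The sign of $P(0)$ gives $c_0>0$. Since $r_\sigma$ is a non-degenerate maximum,
$w<1/r_\sigma$. For $g=0$ the same holds with $\rho_1=\rho_2=r_-=r_0=0$,
because $P/r^2$ is then a polynomial of degree at most three with value $2m$ at
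the origin. For a bound orbit, $1/w$ is the apastron of the homoclinic
geodesic.

In terms of $v=1/r$,
\begin{equation}
k_0^2=\frac{c_0\,(v-w)(1-r_\sigma v)^2(1-\rho_1v)(1-\rho_2v)(1+g^3v^3)}
{\big[(1-r_+v)(1-r_-v)(1+r_0v)\big]^2}.
\end{equation}
Fix $r$ as in (\ref{key}). Let $\eta=-\im v>0$, and let $\beta(s)=\arg(1-sv)$
for real $s$. Since $\beta'(s)=\im r/|r-s|^2$, the function $\beta$ is
increasing and convex for $s\le r_\sigma$, with $\beta(0)=0$ and
$\beta'(0)=\eta$. Hence
\[
\beta(s)\ge s\eta\quad(s\le r_\sigma),\qquad
\beta(s)\le\frac{s}{r_\sigma}\,\beta(r_\sigma)\quad(0\le s\le r_\sigma),\qquad
\beta(r_\sigma)<\frac\pi2 .
\]
From $w<1/r_\sigma$ we get $\beta(r_\sigma)-\pi<\arg(v-w)<0$. From
$|v|<2/(5m)$ we get
\[
|\arg(1+g^3v^3)|\le\frac{3g^3|v|^2\,\eta}{1-g^3|v|^3}\le m\eta .
\]
We now add the arguments of the factors. Using $0\le\beta(\rho_1)\le\beta(r_-)$,
$\beta(-r_0)\le\beta(\rho_2)\le0$ and (\ref{roots}), we find
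\begin{align*}
\arg k_0^2&<\pi+m\eta-2\beta(r_+)-2\beta(-r_0)\le\pi+(m-2r_++2r_0)\,\eta<\pi,\\
\arg k_0^2&>-\pi+3\beta(r_\sigma)-2\beta(r_+)-2\beta(r_-)-m\eta
\ge-\pi+\big(3r_\sigma-\tfrac{16}3m-m\big)\eta>-\pi .
\end{align*}
This proves (\ref{key}). Thus the branch of $k_0$ that is positive on
$(r_\sigma,r_I]$ satisfies $\re k_0>0$ in the whole quadrant. By conjugation
the same is true in its mirror image.

\section{Massive scalar field near an unstable circular orbit}

\subsection{Wave equation and boundary conditions}

For a field $e^{-i\omega t}\,r^{-1}u(r)$ times a spherical harmonic of degree
$j$, the Klein--Gordon equation becomes
\begin{equation}\label{wave}
\frac{d^2u}{dx^2}+(K^2-V_1)u=0,\qquad K^2=\omega^2-J^2W,\qquad
V_1=f\Big(\frac{f'}r-\frac1{4r^2}\Big),
\end{equation}
where $\nu=\mu/J$ in $W$. We set
\[
\omega_\sigma=J\sqrt{z_\sigma}=J\Omega_\sigma+\mu\lambda_c/\lambda_p,\qquad
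K_0^2=\omega_\sigma^2-J^2W,
\]
where (\ref{euler}) has been used. Fix any $\nu_1<\nu_I$ and any $C_0>0$, and
consider the window
\begin{equation}
\mathcal D=\{\,|\omega-\omega_\sigma|<C_0,\ \im\omega<0\,\}.
\end{equation}
All estimates below refer to $j\to\infty$ and are uniform for
$0\le\nu\le\nu_1$ and $\omega\in\mathcal D$. The letters $c$ and $C$ denote
positive constants that are uniform in the same sense.

Let $p=\sqrt{\omega^2-\mu^2}$, with $\re p>0$ and $\im p<0$. The point
$r=\infty$ is an irregular singularity of rank one, with formal solutions
$e^{\pm ipr}r^{\pm i\chi}$, where $\chi=m(2\omega^2-\mu^2)/p$. A solution that
decays in one of the Stokes half-planes is unique up to a factor, and keeps its
asymptotic form in the open sector of angle $3\pi$ with the same
bisector~\cite[Ch.~7]{Olver}. We need three solutions.
\begin{itemize}
\item $u_H$ is the analytic continuation in $\omega$ of the ingoing solution
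$e^{-i\omega x}$ at the horizon. It decays along $x=-se^{i\theta}$,
$s\to\infty$, for small $\theta>-\arg\omega$.
\item $u_+$ is the continuation, from real $\omega>\mu$, of the outgoing
solution $e^{ipr}r^{i\chi}$. It decays as $\im r\to+\infty$ along vertical
lines.
\item $u_0$ is the continuation, from real $0<\omega<\mu$, of the decaying
solution. It decays along the positive real axis, as $e^{-ipr}r^{-i\chi}$.
\end{itemize}
As usual, QNMs are the zeros of the Wronskian $[u_H,u_+]$, and quasi-bound
states are the zeros of $[u_H,u_0]$. They lie on the two sheets that meet at
$\omega=\mu$. We divide the window into
\[
\mathcal D_1=\{\omega\in\mathcal D:\ \arg(\mu-\omega)\le\pi/4\},\qquad
\mathcal D_2=\mathcal D\setminus\mathcal D_1 .
\]

\subsection{WKB solutions with error bounds}

We use the Liouville--Green theorem~\cite[Ch.~6, Theorem 11.1]{Olver}. Suppose
that $K\ne0$ on a path going to infinity and that $\pm\im\int K\,dx$ is
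non-decreasing along it. We then call it a $\pm$ path. Equation (\ref{wave})
has a solution
\begin{equation}\label{LG}
u=K^{-1/2}e^{\pm i\int K\,dx}(1+d),\qquad
|d|,\ |K^{-1}d_x|\le e^{\mathcal V}-1,
\end{equation}
where $\mathcal V$ is the integral of
$|K^{-1/2}(K^{-1/2})_{xx}-V_1/K|\,|dx|$ from the given point to the end of the
path.

Introduce the variables
\begin{equation}
y=\sqrt{2\lambda_c\omega_\sigma}\;x,\qquad
\epsilon=(\omega-\omega_\sigma)/\lambda_c .
\end{equation}
All our paths start at $|y|=Y_0$, with $Y_0$ a large constant, and the branch
of $K$ is fixed there by $K\simeq\lambda_c\omega_\sigma x$. Near the top
$K/K_0=1+O(|y|^{-2})$. For large $|r|$, the function $k=K/(Jf)$ satisfies
\begin{equation}\label{far}
k^2=\frac{\omega^2-\mu^2}{J^2}+\frac br+O(r^{-2}),\qquad
b=\frac{2m(2\omega^2-\mu^2)}{J^2}.
\end{equation}
Since $z_\sigma\ge W(r_I)\ge\frac35(\nu^2+r_I^{-2})$, we have $\re b\ge c$ and
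$\im b=O(J^{-1})$. We choose $\theta$ small, then $\delta$ small, then $R$ and
$Y_0$ large. Four paths are needed.

\medskip\noindent\emph{The path $\mathcal C_H$.}
This is the ray $x=-se^{i\theta}$. At a simple horizon $r-r_+$ is an analytic
function of $e^{f'(r_+)x}$. At a double horizon $r-r_+=O(1/x)$ in a sector
about the negative axis. In both cases $W$ and $V_1$ are analytic and
$O(x^{-2})$ at infinity in a thin sector about that axis.

Put $U(t)=z_\sigma-W|_{x=-t}$. The function $tU'/U$ equals $2$ at $t=0$, is
positive for $t>0$, and tends to zero at infinity in the sector. So
$-1\le\re(tU'/U)\le C$ for $|\arg t|\le\theta$, if $\theta$ is small. This real
part is the derivative of $\arg U$ with respect to $\arg t$. Therefore
\[
\theta/2\le\arg(K_0\,dx)=\theta+\tfrac12\arg U\le\pi/2 .
\]
The bounds change little when $K_0$ is replaced by $K$. Thus $\mathcal C_H$ is
a $+$ path, and (\ref{LG}) gives a multiple of $u_H$.

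\medskip\noindent\emph{The path $\mathcal C_+$.}
We follow $x=se^{i\theta}$ up to $s=\delta$, where $\arg(K\,dx)$ is close to
$2\theta$. We then go vertically upwards in the $r$ plane, where
$\im(K\,dx)=J\re k\,|dr|$. For $\im r\le R$ we have $k=k_0+O(J^{-1})$, so
$\re k\ge c$ by (\ref{key}). For $\im r\ge R$, Eq.~(\ref{far}) and
$\im\omega^2<0$ give $\im k^2\le-c/|r|$. Hence $\re k$ stays positive and
$|k|^2\ge c/|r|$. Thus $\mathcal C_+$ is a $+$ path, and (\ref{LG}) gives a
multiple of $u_+$. Notice that no lower bound on $|\omega-\mu|$ has been used.

\medskip\noindent\emph{The path $\mathcal C_-$, for $\omega\in\mathcal D_1$.}
We follow the mirror image of $\mathcal C_+$ down to $\im r=-R$, and then go
horizontally to the left. The first part is a $-$ path by (\ref{key}). At the
corner $\im k_0^2>0$ by (\ref{far}), so $0<\arg k<\pi/2$ there.

On the horizontal part, the first term of (\ref{far}) has its argument in
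$(\pi,5\pi/4]$. The second has its argument in $[\pi/2,\pi]$, up to a small
error. The two terms cannot cancel. Hence $|k|^2\ge c/|r|$ and
$\pi/8\le\arg k\le3\pi/4$. Since $dr<0$, this too is a $-$ path. We call the
corresponding solution $u_-$.

\medskip\noindent\emph{The path $\mathcal C_0$, for $\omega\in\mathcal D_2$.}
This is the positive real $x$ axis, on which $\im K^2=\im\omega^2<0$. In
$\mathcal D_2$ we have $\omega_\sigma\ge\mu-C$, so $w\le C/J$ in (\ref{P}).
Hence there is no turning point for $r\le R$ apart from the barrier top. For
$r\ge R$ the arguments of the two terms in (\ref{far}) differ by at most
$3\pi/4+o(1)$, so again $|k|^2\ge c/r$. Thus $\mathcal C_0$ is a $-$ path, and
(\ref{LG}) gives a multiple of $u_0$.

\medskip
The integrand of $\mathcal V$ is $O(J^{-1}|x|^{-3})$ near the top and
$O(J^{-1})$ on compact parts of the paths. It is $O(J^{-1}|x|^{-2})$ towards
the horizon. Towards infinity it is $O(J^{-1}|r|^{-3/2})$, because
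$|k|^2\ge c/|r|$, $(k^2)'=O(r^{-2})$, $(k^2)''=O(r^{-3})$ and $V_1=O(r^{-2})$.
So on all four paths
\begin{equation}\label{V}
\mathcal V=O(|y|^{-2}+J^{-1}).
\end{equation}

\subsection{Solutions at the top of the barrier}

By (\ref{top}), Eq.~(\ref{wave}) tends locally uniformly in $y$ to Weber's
equation $u_{yy}+(y^2/4+\epsilon)u=0$. In terms of parabolic cylinder
functions, with $a_\pm=-\frac12\pm i\epsilon$, its solutions are
\begin{equation}
\Phi_\pm(y)=e^{\pm i\pi a_\pm/4}D_{a_\pm}(e^{\mp i\pi/4}y)
\sim y^{-1/2\pm i\epsilon}e^{\pm iy^2/4}\qquad(|\arg y|\le\theta).
\end{equation}
They satisfy $[\Phi_+,\Phi_-]=-i$. The identity
\[
D_a(s)=e^{i\pi a}D_a(-s)+\frac{\sqrt{2\pi}}{\Gamma(-a)}\,e^{i\pi(a+1)/2}D_{-a-1}(-is)
\]
gives the connection formula
\begin{equation}\label{conn}
\Phi_+(-y)=-ie^{-\pi\epsilon}\big[\Phi_+(y)+iG(\epsilon)\Phi_-(y)\big],\qquad
G(\epsilon)=\frac{\sqrt{2\pi}\,e^{\pi\epsilon/2}}{\Gamma(\frac12-i\epsilon)}.
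\end{equation}
For real $\epsilon$ we have $|G|^2=1+e^{2\pi\epsilon}$.

We normalize $u_\pm$ by (\ref{LG}), with the phase integral starting at
$r=r_I$. Between that point and $|y|=Y_0$,
\[
K=K_0+\frac{\lambda_c\epsilon\,\omega_\sigma}{K_0}
+O\big(|K_0|^{-1}+J^2|K_0|^{-3}\big).
\]
Since $\omega_\sigma dx/K_0=dt$, Eq.~(\ref{X}) gives, for each fixed $y$ with
$|y|\ge Y_0$,
\begin{equation}
\int_{r_I}^rK\,dx=-S_1+\frac{y^2}4+\epsilon\ln y+O(|y|^{-2})+o(1),
\end{equation}
where
\begin{equation}\label{S1}
S_1=\int_{r_\sigma}^{r_I}K_0\,dx+\frac\epsilon2\ln\big(2\lambda_c\omega_\sigma X^2\big).
\end{equation}
Put $\tilde u_\pm=(\lambda_c\omega_\sigma/2)^{1/4}e^{\pm iS_1}u_\pm$. We
normalize $u_0$ in the same way as $\tilde u_-$, and $u_H$ by the corresponding
expansion on the side $x<0$. These normalizations are analytic in $\omega$. We
claim that, locally uniformly in $y$ and together with first derivatives,
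\begin{equation}\label{limit}
\begin{aligned}
u_H&=\Phi_+(-y)+o(1), & \tilde u_+&=\Phi_+(y)+o(1) &&\text{in }\mathcal D,\\
\tilde u_-&=\Phi_-(y)+o(1)\ \text{ in }\mathcal D_1, & u_0&=\Phi_-(y)+o(1) &&\text{in }\mathcal D_2 .
\end{aligned}
\end{equation}

To see this, take any sequence $j\to\infty$ along which $\nu$ and $\epsilon$
converge. By (\ref{LG}) and (\ref{V}) the Cauchy data at $|y|=Y_0$ are bounded.
So a subsequence converges to a solution of Weber's equation. Along its ray,
the limit and its derivative agree with the function stated in (\ref{limit}) up
to a factor $1+O(|y|^{-2})$. Their Wronskian therefore tends to zero along the
ray. On the real ray this uses $\im\epsilon\le0$. The two solutions are thus
proportional, and the ratio is $1$. Since the sequence was arbitrary,
(\ref{limit}) holds uniformly.

\section{Time-like circular geodesics and QNMs in the eikonal limit}

From (\ref{conn}) and (\ref{limit}), the Wronskian in the variable $y$ is
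\begin{equation}
[u_H,\tilde u_+]=ie^{-\pi\epsilon}G(\epsilon)+o(1)\qquad\text{uniformly in }\mathcal D .
\end{equation}
The zeros of $G$ are simple and lie at $\epsilon=-i\alpha$, where
$\alpha=n+\frac12$. By Rouch\'e's theorem there is exactly one QNM near each of
these points, and no other QNM in the window.

We now improve the error. Consider the segment $x=se^{i\theta}$, $|s|\le\delta$,
and put $\hat\epsilon=(\omega^2-\omega_\sigma^2)/(2\lambda_c\omega_\sigma)$.
Taylor expansion of (\ref{wave}) gives, for any $M$,
\[
u_{yy}+\Big[\frac{y^2}4+\hat\epsilon+\sum_{q=1}^MJ^{-q/2}P_q(y)
+O\big(J^{-(M+1)/2}(1+|y|)^{M+3}\big)\Big]u=0,
\]
where $P_q$ is a polynomial of parity $(-1)^q$. In the variable
$e^{-i\pi/4}y$ this is a harmonic oscillator with a polynomial perturbation.
Rayleigh--Schr\"odinger theory for its $n$th level gives a number
$\hat\epsilon_M$ and a function $\varphi_M$, equal to a polynomial times
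$e^{iy^2/4}$. They solve the equation on the segment with a residual
$O(J^{-(M+1)/2}e^{-c|y|^2})$.

At the QNM, $u_H$ is a bounded multiple of $\tilde u_+$. By (\ref{LG}) it
satisfies $|u_H|+|\partial_yu_H|\le Ce^{-c|y|^2}$ on the whole segment. Green's
identity then gives
\[
(\hat\epsilon-\hat\epsilon_M)\int u_H\varphi_M\,dy=O(J^{-(M+1)/2}),
\]
since the boundary terms are $O(e^{-cJ})$. The integral tends to a non-zero
multiple of $\int_{\mathbb R}D_n(s)^2ds=n!\sqrt{2\pi}$. So the perturbation
series is a true asymptotic expansion of $\hat\epsilon$. Its odd orders vanish
by parity.

Let $W_s=d^sW/dx^s$ at $r_\sigma$. The second order is the usual cubic and
quartic level shift, which in this setting is the correction of Iyer and
Will~\cite{IyerWill}. It gives
$\omega^2=\omega_\sigma^2-2i\alpha\lambda_c\omega_\sigma+B_n+O(J^{-1})$, with
\begin{equation}\label{B}
B_n=V_1(r_\sigma)+\frac{W_4}{8W_2}\Big(\alpha^2+\frac14\Big)
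-\frac1{288}\Big(\frac{W_3}{W_2}\Big)^2(60\alpha^2+7).
\end{equation}
Taking the square root, we have proved the following result.

\begin{theorem}
Fix a Hayward BH with $0\le l^2\le16m^2/27$, and fix $\nu_1<\nu_I$. For each
$n\ge0$ and all large $j$, uniformly in $0\le\mu/J\le\nu_1$, there is a simple
QNM
\begin{equation}\label{main}
\omega_n=J\Omega_\sigma+\mu\frac{\lambda_c}{\lambda_p}
-i\Big(n+\frac12\Big)\lambda_c
+\frac{B_n+(n+\frac12)^2\lambda_c^2}{2\omega_\sigma}+O(J^{-2}).
\end{equation}
The coefficients are given by (\ref{geo}) and (\ref{B}) on the unstable
circular orbit with $L=J/\mu$. The expansion continues to all orders in $1/J$.
For any fixed $C_0$ and large $j$, these are the only QNMs in $\mathcal D$.
\end{theorem}

The $1/J$ term is real, so $\im\omega_n=-(n+\frac12)\lambda_c+O(J^{-2})$. In
particular the damping does not vanish when $\re\omega_n$ crosses $\mu$, at
$\nu=\nu_b+O(J^{-2})$. At large $j$ none of these modes becomes a
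quasi-resonance, that is, an undamped mode~\cite{Ohashi}, while $\mu/J$ stays a
fixed distance below $\nu_I$.

The theorem also gives a spectral meaning to the proper-time exponent. The
function $\omega_\sigma^2=f(\mu^2+J^2/r^2)$ is stationary in $r$ at $r_\sigma$.
Hence $\partial_\mu\omega_\sigma=d\tau/dt$ and
$\partial_J\omega_\sigma=\Omega_\sigma$. Since $\omega_\sigma$ and $\lambda_c$
are homogeneous in $(\mu,J)$ of degrees one and zero, for any fixed $s>0$ we get
\begin{equation}
\frac{\omega_n(\mu+s,j)-\omega_n(\mu,j)}{s}=\frac{\lambda_c}{\lambda_p}+O(J^{-1}),
\qquad
\omega_n(\mu,j+1)-\omega_n(\mu,j)=\Omega_\sigma+O(J^{-1}).
\end{equation}
Thus $\Omega_\sigma$, $\lambda_c$ and $\lambda_p$ can all be read from the QNMs.

\medskip\noindent Special case:

\medskip\noindent For Schwarzschild BH ($l=0$) we have $\nu_b=1/(4m)$,
$\nu_I=1/(\sqrt{12}\,m)$ and $r_\sigma=6m/(1+\sqrt{1-12m^2\nu^2})$. For
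$3m\le r_\sigma<6m$ the QNMs are
\begin{equation}
\omega_n=J\sqrt{\frac m{r_\sigma^3}}+\mu\sqrt{1-\frac{3m}{r_\sigma}}
-i\Big(n+\frac12\Big)\frac{\sqrt{m(6m-r_\sigma)}}{r_\sigma^2}+O(J^{-1}).
\end{equation}
For $\mu=0$, Eq.~(\ref{main}) reduces to the known
expansion~\cite{DolanOttewill}
\[
\sqrt{27}\,m\,\omega_n=J-i\alpha
+\Big(\frac{29}{432}-\frac{5\alpha^2}{36}\Big)\frac1J+O(J^{-2}).
\]

\section{Bound circular geodesics and quasi-bound states}

In $\mathcal D_2$, Eqs.~(\ref{conn}) and (\ref{limit}) give
$[u_H,u_0]=-e^{-\pi\epsilon}+o(1)$. So there are no quasi-bound states there.
We therefore take $\omega\in\mathcal D_1$. Then $\nu\ge\nu_b-O(J^{-1})$, and
$\kappa=ip=\sqrt{\mu^2-\omega^2}$ satisfies $0<\arg\kappa\le\pi/8$.

\subsection{Quantization condition}

By (\ref{P}), exactly one zero $r_a(\omega)$ of $K^2$ lies outside the circle
$|r|=r_I$. It is simple, and $1/r_a=w+O(J^{-1})$. When it is large,
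$r_a\simeq2m\mu^2/\kappa^2$. In all cases $-\pi/4-o(1)\le\arg r_a\le o(1)$. It
is therefore the only singularity of $K\,dx$ met in the region swept out
clockwise from $\mathcal C_+$ to $\mathcal C_-$, away from the barrier top.
Define
\begin{equation}\label{S}
S_2=\int_{r_I}^{r_a}K\,dx,\qquad S(\omega)=S_1+S_2 .
\end{equation}

Let $F_\pm=K^{-1/2}\exp(\pm i\int_{r_I}^rK\,dx)$ on $\mathcal C_\pm$. Continue
$F_+$ clockwise along a circle of radius much larger than $|r_a|$ until it
reaches $\mathcal C_-$. This takes it once around $r_a$, so $K$ is multiplied
by $e^{-i\pi}$ and
\[
F_+\ \longrightarrow\ i\,e^{2iS_2}F_- .
\]
Near infinity this function is a constant times
$e^{\kappa r}r^{i\chi}(1+O(1/r))$.

By the sector property stated in Sec.~3.1, $u_+$ keeps this asymptotic form for
$-\pi/2<\arg(\kappa r)\le\pi$. The solution $ie^{2iS_2}u_-$ keeps it for
$-\pi\le\arg(\kappa r)<\pi/2$. Both ranges contain the positive real axis. On
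that axis the growing parts of the two solutions cancel, so their difference is
a multiple of $u_0$. It is not zero, since $u_\pm$ are independent by
(\ref{limit}). We obtain the exact relation
\begin{equation}
u_0\ \propto\ \tilde u_+-i\,e^{2iS}\,\tilde u_- .
\end{equation}
It holds however close $\omega$ is to $\mu$.

On the other hand, (\ref{conn}) and (\ref{limit}) give
$u_H\propto\tilde u_++i(G+o(1))\tilde u_-$. The quasi-bound states are
therefore the solutions of
\begin{equation}\label{quant}
e^{2iS(\omega)}=-G(\epsilon)+o(1),
\end{equation}
where the remainder is analytic in $\omega$ and uniformly small in
$\mathcal D_1$.

\subsection{Radial period}

Write $2S_2$ as a loop integral around $r_a$. Deform the loop into a large
circle, traversed clockwise, and the circle $|r|=r_I$. On the large circle
(\ref{far}) gives $k=-i\kappa/J+ibJ/(2\kappa r)+O(r^{-2})$. Hence
\begin{equation}\label{S2}
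2S_2=\frac{2\pi m(2\omega^2-\mu^2)}{\kappa}+J\oint_{|r|=r_I}k\,dr .
\end{equation}
The last integral starts and ends at $r_I$. No turning point lies near this
circle, so the integral is a bounded analytic function of $\omega/J$ in a fixed
neighborhood of $\sqrt{z_\sigma}$, with no singularity at the threshold. Thus
$S$ is analytic for $|\arg(\mu-\omega)|\le\pi/4$, and it is real for real
$\omega<\mu$.

Differentiating (\ref{S1}) and (\ref{S2}), we find
\begin{equation}\label{T}
T(\omega)\equiv2S'(\omega)=\frac{\ln J}{\lambda_c}
+\frac{2\pi m\,\omega(3\mu^2-2\omega^2)}{\kappa^3}+O(1).
\end{equation}
The derivative of the $O(1)$ term is $O(J^{-1})$. The first term is the time
spent whirling around the circular orbit. The second becomes the Kepler period
$2\pi m(1-E^2)^{-3/2}$ as $E=\omega/\mu\to1$.

The argument of the second term is at most $3\pi/8+o(1)$ in absolute value. So
for $\omega\in\mathcal D_1$ and $\xi=\re\omega$,
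\begin{equation}\label{Tb}
\re T(\omega)\ge c\,T(\xi),\qquad T(\xi)\ge c\ln J,\qquad
(\mu-\xi)\,T(\xi)\ge cJ .
\end{equation}
Also $T'=O(|T|/|\mu-\omega|)$ in this sector, up to the $O(J^{-1})$ term just
mentioned. By the last bound in (\ref{Tb}), $T(\omega)=T(\xi)(1+O(J^{-1}))$ on
any disc $|\omega-\xi|\le C/T(\xi)$.

\subsection{Frequencies and damping rates}

Integrating the first bound in (\ref{Tb}) vertically from $\xi$ gives
$|e^{2iS(\omega)}|\ge\exp(c\,T(\xi)|\im\omega|)$. Since $G$ is bounded in the
window, every solution of (\ref{quant}) has $|\im\omega|\le C/T(\xi)$. It
therefore lies in one of the discs above.

On such a disc put $\zeta=T(\xi)(\omega-\xi)$, and define
\begin{equation}\label{Theta}
\Theta(\xi)=2S(\xi)+\arg\Gamma\big(\tfrac12-i\epsilon(\xi)\big).
\end{equation}
We have $2S(\omega)=2S(\xi)+\zeta+O(J^{-1})$, and $G$ changes by $O(1/\ln J)$
across the disc. So (\ref{quant}) becomes
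\begin{equation}
e^{i\Theta(\xi)}\,e^{i\zeta}=-\sqrt{1+e^{2\pi\epsilon(\xi)}}+o(1).
\end{equation}
At a solution with $\xi=\re\omega$, the number $\zeta$ is imaginary. Hence
$\Theta(\xi)$ is within $o(1)$ of an odd multiple of $\pi$. Since
$\Theta'=T+O(1)$, the point $\xi$ is within $o(1/T)$ of a point $\xi_q$ where
$\Theta(\xi_q)=(2q+1)\pi$.

Conversely, center the disc at $\xi_q$. The limiting equation has the simple
root $\zeta=-\frac i2\ln(1+e^{2\pi\epsilon(\xi_q)})$, which lies at least a
fixed distance below the real axis. By Rouch\'e's theorem there is exactly one
solution near it. Running the argument in a slightly larger window takes care
of the edges. We have proved the following result.

\begin{theorem}
Under the assumptions of Theorem 1, fix $C_0$ and let $j$ be large. Let
$\xi_q<\mu$ be the real solutions of $\Theta(\xi_q)=(2q+1)\pi$, $q\in\mathbb Z$,
with $|\xi_q-\omega_\sigma|\le C_0+1$. Each of them carries exactly one simple
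quasi-bound state,
\begin{equation}\label{qb}
\omega^{\rm qb}_q=\xi_q-\frac{i}{2T(\xi_q)}
\ln\Big(1+e^{2\pi(\xi_q-\omega_\sigma)/\lambda_c}\Big)+o\Big(\frac1{T(\xi_q)}\Big),
\end{equation}
and there are no other quasi-bound states in $\mathcal D$. Here $\Theta$ and
$T$ are given by (\ref{Theta}) and (\ref{T}). The remainder is uniform in $q$
and in $0\le\mu/J\le\nu_1$.
\end{theorem}

The three kinds of orbit now behave as follows.

\medskip\noindent\emph{Unbound orbits.} For fixed $\nu<\nu_b$ the window lies
above the threshold. It contains the QNMs (\ref{main}) and no quasi-bound
states.

\medskip\noindent\emph{Bound orbits.} For fixed $\nu\in(\nu_b,\nu_I)$ we have
$T=\lambda_c^{-1}\ln J+O(1)$. The states are spaced by
$2\pi\lambda_c(1+o(1))/\ln J$, and those nearest to $\omega_\sigma$ have
\begin{equation}
\im\omega^{\rm qb}=-\frac{\lambda_c\ln2}{2\ln J}\,(1+o(1)).
\end{equation}
They live longer than the QNM $n=0$ of the same orbit by the factor
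$(1+o(1))\log_2J$.

\medskip\noindent\emph{The marginally bound orbit.} For $\nu=\nu_b$ we have
$\omega_\sigma=\mu$, and the Kepler term dominates $T$. Infinitely many states
accumulate at the threshold, with
\begin{equation}\label{mb}
\im\omega^{\rm qb}_q=-\frac{\ln\big(1+e^{-2\pi(\mu-\xi_q)/\lambda_c}\big)}{4\pi m}
\Big(\frac{2(\mu-\xi_q)}{\mu}\Big)^{3/2}(1+o(1)).
\end{equation}
Equation (\ref{qb}) also covers the passage between the last two regimes. The
two terms of $T$ are comparable when $1-E_\sigma$ is of order $(\ln J)^{-2/3}$.

\medskip\noindent Special case:

\medskip\noindent For Schwarzschild BH the logarithmic law holds for
$4m<r_\sigma<6m$. Equation (\ref{mb}) holds at $r_\sigma=4m$, where
$\mu=J/(4m)$ and $\lambda_c=1/(8\sqrt2\,m)$. At the same mass the QNMs are
$\omega_n=\mu-i(n+\frac12)/(8\sqrt2\,m)+O(J^{-1})$.

\section{Conclusions}

We have extended the relation between Lyapunov exponents and QNMs of the
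Hayward BH from the photon sphere to the whole family of unstable circular
geodesics, with proofs of existence, completeness in the window and error
estimates. The coordinate-time exponent gives the damping. The ratio
$\lambda_c/\lambda_p$ gives the dependence of the frequency on the field mass.
The QNM formula does not change at the marginally bound orbit.

The other sheet does change there. Once the orbit is bound, a wave that leaves
it outwards returns after the time $T$. Each return reduces its intensity by
the factor $(1+e^{2\pi\epsilon})^{-1}$, which is the content of (\ref{qb}). For
bound orbits, therefore, $\lambda_c/2$ is still the damping rate of the
fundamental QNM of the orbit, but it is no longer the slowest rate near
$\omega_\sigma$.

The results concern a test scalar field, and frequencies within an arbitrary
fixed distance of $\omega_\sigma$. They are asymptotic in $j$, and the
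constants have not been computed. They are not uniform at the ISCO itself,
where $\lambda_c$ vanishes.

\end{document}
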